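\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ER}{\overline{\mathbb{R}}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ini}[1]{\langle #1\rangle}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\X}{\mathsf{X}}

\title{The Dimension of Supermartingale Certificates\\ for $\omega$-Regular Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
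\maketitle

\begin{abstract}
A supermartingale certificate is a tuple of real-valued functions on the states of a probabilistic program. Existing certificates for LTL attach functions to each state of a deterministic or limit-deterministic automaton, and so can need doubly exponentially many. We determine how many are really needed.

For Markov chains on arbitrary measurable spaces, we give a proof rule that uses linear inequalities, a step counter and no determinisation. It is sound and complete for almost-sure satisfaction and for exact probability thresholds, and it uses at most $6\cdot 2^n$ functions for a formula with $n$ temporal subformulas.

We then prove unconditional lower bounds for \emph{all} local proof rules with semialgebraic, or more generally o-minimal, conditions. Already for almost-sure satisfaction, $\Omega(2^n)$ functions are necessary on Markov chains and $2^{\Omega(2^n)}$ on Markov decision processes (MDPs). For every Borel property, the number of functions needed to reduce threshold verification to almost-sure verification is, up to an additive constant, its Hankel rank on Markov chains and its Myhill--Nerode index on MDPs. A safety property has a complete finite-dimensional rule for thresholds exactly when it is regular. Finally, no finite-dimensional local rule is sound and complete for almost-sure termination against oblivious schedulers.
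\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

To verify a temporal property of an infinite-state probabilistic program, one looks for real-valued functions of the program state whose values before and after a step satisfy certain inequalities. For $\omega$-regular properties, this approach began with Streett supermartingales~\cite{AGR24} and was extended to probability thresholds in~\cite{AGR25,HMSZ25}. Kura and Unno~\cite{KU26} arranged several stronger certificates in a hierarchy, with a complete distribution-valued certificate at the top. They asked how the verification power of supermartingales can be characterised. Abate, Giacobbe, Ichtchenko and Roy~\cite{AGIR26} then reduced $\omega$-regular verification to termination and safety. On countable Markov chains, this gives real-valued certificates that are complete for almost-sure properties and complete up to any $\varepsilon>0$ for thresholds.

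\paragraph{Limitations of existing work.}
All of these rules start from the product of the program with a deterministic or limit-deterministic automaton. A certificate therefore has at least one function of the program state per automaton state. We call the total number of functions the \emph{dimension} of the certificate. It is the number of unknown functions that a synthesis tool has to find, and for LTL it can be doubly exponential in the formula. Without probabilities this cost does not arise, because ranking functions work directly on a nondeterministic automaton~\cite{Var91}.

Moreover, separation results such as those of~\cite{KU26} concern particular rules. They do not say what a rule that has not yet been invented could achieve. Two questions remain. (1) Can complete certificates avoid determinisation? (2) For a given property, what is the least dimension of \emph{any} sound and complete rule, and when is it finite?

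\begin{table}[t]
\centering\small
\begin{tabular}{p{7.2cm}ccl}
\toprule
Statement to be certified & Markov chains & MDPs & \\
\midrule
LTL with $n$ temporal subformulas, almost surely (worst case, step counter allowed) & $\Theta(2^n)$ & $\ge 2^{\Omega(2^n)}$ & Cor.~\ref{cor:ltl-upper}, \ref{cor:ltl-lower}\\
Thresholds for any safety property $L$ & $\rk L$ & $\ind L$ & Thm.~\ref{thm:rank}\\
Thresholds for any Borel property $L$, given an almost-sure premise & $\rk L$ & $\ind L$ & Thm.~\ref{thm:rank}\\
Almost-sure termination, oblivious schedulers & -- & no rule & Thm.~\ref{thm:oblivious}\\
\bottomrule
\end{tabular}
\caption{The least dimension of a sound and complete local rule. Here $\rk L$ is the Hankel rank and $\ind L$ is the number of residuals. These four entries are exact up to an additive $7$.}
\label{tab:main}
\end{table}

\subsection{Our Contributions}

Table~\ref{tab:main} gives our answers. On Markov chains, determinisation is an exponential waste. In the presence of a scheduler, its cost cannot be avoided.

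\paragraph{Ideas behind the new certificates.}
The standard tableau of an LTL formula is deterministic when read backwards. For each tableau state, our certificate guesses the probability that the future trace is accepted from that state. These guesses define a random run of the tableau alongside the program, and backward determinism ensures that no trace is counted twice. The certificate then shows that the random run is accepting, by bounding the expected number of deadlines that it misses. A second certificate, for almost-sure properties, needs no exact probabilities. It bounds the expected number of runs of an automaton for the violations.

\paragraph{Ideas behind the lower bounds.}
Suppose that all paths from one part of a system to another pass through a single state. In a $k$-dimensional certificate, the two parts then share only $k$ real numbers. If the first part has many more than $k$ adjustable probabilities, we can change them without invalidating the certificate. We arrange that every such change makes a violation more likely. For almost-sure properties, we repeat the construction so that a small change turns a convergent Borel--Cantelli series into a divergent one.

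Our contributions are the following.
\begin{itemize}
\item We introduce \emph{prophecy supermartingales}, which are sound and complete for exact LTL thresholds on general state spaces and have single-exponential dimension. We also introduce \emph{counting supermartingales}, which are sound for all B\"uchi automata and complete for unambiguous ones (Section~\ref{sec:upper}).
\item We define local proof rules in general and give a method for proving lower bounds against all of them (Section~\ref{sec:rules}).
\item We prove a Myhill--Nerode theorem that gives the optimal dimension for each individual property (Section~\ref{sec:rank}).
\item We show that our LTL rule is optimal up to a constant factor, that MDPs need doubly exponential dimension, and that oblivious schedulers admit no finite-dimensional local rule (Section~\ref{sec:as}).
\end{itemize}

\section{Preliminaries}

\subsection{Markov Chains and MDPs}

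Fix a finite alphabet $\Sigma$. A \emph{Markov chain} consists of a measurable space $S$, an initial distribution $\mu$, and a Markov kernel $F$ from $S$ to $\Sigma\times S$. It generates a random path $s_0a_0s_1a_1\cdots$ with \emph{trace} $a_0a_1\cdots$. For a Borel set $L\subseteq\Sigma^\omega$, we write $\PP[L]$ for the probability that the trace is in $L$. We write $\PP_s[L]$ when the chain starts at $s$.

The lower bounds only need discrete systems. An \emph{MDP} has countably many states and one initial state. Each state has a finite nonempty list of actions. Each action is a finite list of edges, each with a letter, a target and a positive probability; the probabilities sum to $1$. Erasing the probabilities gives the \emph{graph} of the MDP. A \emph{discrete chain} is an MDP with one action per state. A scheduler chooses actions as a function of the history. For an MDP, the statement $\PP[L]\ge\lambda$ means that the inequality holds under every scheduler.

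An MDP is \emph{layered} if all states are reachable and all paths from the initial state to a given state have the same length. Adding a step counter and keeping the reachable part makes any MDP layered. A rule for layered systems is thus a rule that may use a step counter.

\subsection{Automata and LTL}

An \emph{automaton} $\mathcal A$ has a finite state set $Q$, initial states $I\subseteq Q$, transitions $\Delta\subseteq Q\times\Sigma\times Q$, and sets $\Delta_1,\dots,\Delta_g\subseteq\Delta$ with $g\ge1$. A run is accepting if it uses each $\Delta_i$ infinitely often. The case $g=1$ is a B\"uchi automaton. Let $L(q)$ be the set of words with an accepting run from $q$, and let $L(\mathcal A)=\bigcup_{q\in I}L(q)$. A \emph{partial run} is a finite run that starts in $I$. We call $\mathcal A$
\begin{itemize}
\item \emph{co-deterministic} if for all $a,q'$ there is at most one $q$ with $(q,a,q')\in\Delta$;
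\item \emph{separated} if the languages $L(q)$ are pairwise disjoint;
\item \emph{narrow} if distinct partial runs on the same word end in distinct states.
\end{itemize}
Co-deterministic automata are narrow. So are unambiguous automata (those with at most one accepting run from $I$ on each word), once the states with $L(q)=\emptyset$ are removed.

LTL formulas are built from propositions by Boolean connectives, $\X$ and $\U$. The operators $\mathsf F$ and $\mathsf G$ are the usual abbreviations. A \emph{temporal subformula} is one of the form $\X\psi$ or $\psi\U\chi$. The following tableau is standard~\cite{VW94,CSS03}; we give the proof for the state count.

\begin{lemma}\label{lem:tableau}
An LTL formula $\varphi$ with $n$ temporal subformulas is recognised by a co-deterministic separated automaton with at most $2^{n+1}$ states.
\end{lemma}
\begin{proof}
Let $C$ consist of $\varphi$, the subformulas $\psi\U\chi$, and those $\psi$ for which $\X\psi$ is a subformula. Put $Q=\{0,1\}^C$ and $I=\{q\mid q(\varphi)=1\}$. A letter $a$ and a state $q'$ determine a valuation $V$ of all subformulas. Propositions are read from $a$, Boolean connectives have their usual meaning, and
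\[
V(\X\psi)=q'(\psi),\qquad V(\psi\U\chi)=V(\chi)\vee\bigl(V(\psi)\wedge q'(\psi\U\chi)\bigr).
\]
The transitions are the triples $(V|_C,a,q')$. Each $\psi\U\chi$ contributes the acceptance set of transitions with $V(\psi\U\chi)=0$ or $V(\chi)=1$. If there is no such subformula, take $\Delta_1=\Delta$.

On any word, the true valuations form an accepting run. By induction on subformulas, every accepting run has the true valuations. Indeed, the equation for $\psi\U\chi$ determines its value except on a suffix where $\psi\wedge\neg\chi$ always holds, and there acceptance forces the value $0$. Hence the automaton is separated and recognises $\varphi$.
\end{proof}

For a Markov chain, an automaton, a set $E\subseteq\Delta$ and a measurable $f\colon S\times Q\to[0,\infty]$, define
\[
(T_Ef)(s,q)=\int\sum_{q':(q,a,q')\in E}f(s',q')\dd F_s(a,s'),
\qquad
\ini f=\sum_{q\in I}\int f(s,q)\dd\mu(s),
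\]
and put $T=T_\Delta$. These operators are monotone and countably additive. By induction on $t$,
\begin{equation}\label{eq:count}
\ini{T_{E_0}\cdots T_{E_{t-1}}f}=\EE\Bigl[\sum_\rho f(s_t,\rho_t)\Bigr],
\end{equation}
where $\rho$ ranges over the partial runs on $a_0\cdots a_{t-1}$ whose transition at time $j$ is in $E_j$, and $\rho_t$ is the last state of $\rho$.

\section{Complete Certificates without Determinisation}\label{sec:upper}

This section gives two rules for Markov chains on arbitrary measurable spaces. Each uses three functions of the program state and the step counter per automaton state. Each certificate also includes a \emph{schedule}: a sequence of integers $0=t_0<t_1<\cdots$ called \emph{deadlines}. We call $[t_k,t_{k+1})$ the $k$-th \emph{block} and put $d_k=t_{k+1}-t_k$. Once the schedule is fixed, all conditions are linear.

\subsection{Prophecy Supermartingales}

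The blocks watch the acceptance sets in turn. For $t$ in block $k$, let $E_t=\Delta\setminus\Delta_{1+(k\bmod g)}$.

\begin{definition}
A \emph{prophecy supermartingale} for a threshold $\lambda$ consists of a schedule and measurable functions $z_t,w_t,r_t\colon S\times Q\to[0,\infty]$ such that, for all $t\in\mathbb N$:
\begin{enumerate}
\item[(P1)] $\sum_q z_t(s,q)\le1$ for all $s$, and $z_t\le Tz_{t+1}$;
\item[(P2)] $w_t\ge T_{E_t}z_{t+1}$ if $t+1$ is a deadline, and $w_t\ge T_{E_t}w_{t+1}$ otherwise;
\item[(P3)] $r_t\ge Tr_{t+1}+w_t$ if $t$ is a deadline, and $r_t\ge Tr_{t+1}$ otherwise;
\item[(P4)] $\ini{z_0}\ge\lambda$ and $\ini{r_0}<\infty$.
\end{enumerate}
\end{definition}

Here $z$ is the guessed probability of acceptance. The function $w$ bounds the part of it that misses the watched set before the next deadline, and $r$ bounds the total of all future misses.

\begin{theorem}\label{thm:prophecy}
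Let $\mathcal A$ be co-deterministic. If a prophecy supermartingale for $\lambda$ exists, then $\PP[L(\mathcal A)]\ge\lambda$. If $\mathcal A$ is also separated, the converse holds.
\end{theorem}
\begin{proof}
\emph{Soundness.} We construct a finite measure $\nu$ on pairs of a path and a run on its trace. The initial pair $(s,q)$, with $q\in I$, has measure $z_0(s,q)\dd\mu(s)$. From $(s,q)$ at time $t$, the next triple $(a,s',q')$ with $(q,a,q')\in\Delta$ has distribution
\begin{equation}\label{eq:doob}
\frac{z_{t+1}(s',q')}{(Tz_{t+1})(s,q)}\dd F_s(a,s').
\end{equation}
If $z_t(s,q)>0$, the denominator lies in $(0,1]$ by (P1), so \eqref{eq:doob} is a probability distribution. Pairs with $z_t(s,q)=0$ are almost surely never reached, and the kernel may be defined arbitrarily there. The Ionescu-Tulcea theorem gives $\nu$, of total mass $\ini{z_0}$.

Let $h\ge0$ be a measurable function of the first $t$ steps of the path and the run. We claim that
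\begin{equation}\label{eq:dom}
\int h\dd\nu\;\le\;\EE\Bigl[\sum_\rho h(s_0a_0\cdots s_t,\rho)\,z_t(s_t,\rho_t)\Bigr],
\end{equation}
where $\rho$ ranges over the partial runs on $a_0\cdots a_{t-1}$. For $t=0$ this is an equality. For the induction step, integrate the last step against \eqref{eq:doob}, apply the induction hypothesis, and use $z_t/Tz_{t+1}\le1$ on $\{z_t>0\}$.

First let $h$ depend on the path only. The runs $\rho$ end in distinct states, so $\sum_\rho z_t(s_t,\rho_t)\le1$ by (P1). Hence the path marginal of $\nu$ is at most $\PP$ on events that depend on finitely many steps. By the monotone class theorem, it is at most $\PP$ on all events.

Next let $M_k$ be the event that the run misses the watched set throughout block $k$. Apply \eqref{eq:dom} at time $t_{k+1}$, and then \eqref{eq:count} and (P2), to get
\[
\nu(M_k)\le\ini{T^{t_k}\,T_{E_{t_k}}^{\,d_k}\,z_{t_{k+1}}}\le\ini{T^{t_k}w_{t_k}}.
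\]
Iterating (P3) gives $\sum_k\ini{T^{t_k}w_{t_k}}\le\ini{r_0}<\infty$. By the Borel--Cantelli lemma, $\nu$-almost every run lies in only finitely many $M_k$, and is therefore accepting. So the path marginal of $\nu$ is concentrated on traces in $L(\mathcal A)$. It follows that $\PP[L(\mathcal A)]\ge\ini{z_0}\ge\lambda$.

\emph{Completeness.} Put $z_t(s,q)=z(s,q):=\PP_s[L(q)]$ for all $t$. By separation, $\sum_qz(s,q)\le1$ and $\ini z=\PP[L(\mathcal A)]$. Also, $L(q)$ is the disjoint union of the sets $aL(q')$ over $(q,a,q')\in\Delta$, so $z=Tz$.

The same disjointness shows, by induction on $d$, that $(T^d_{\Delta\setminus\Delta_i}z)(s,q)$ is the $\PP_s$-probability of the words with an accepting run from $q$ that avoids $\Delta_i$ for $d$ steps. An accepting run is unique, because its state at each time is the only one that accepts the remaining suffix. These sets of words therefore decrease to the empty set, and $T^d_{\Delta\setminus\Delta_i}z\downarrow0$ pointwise as $d\to\infty$.

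For each $t$, the map $f\mapsto\ini{T^tf}$ is integration against a finite measure. By dominated convergence, given $t_k$ we can choose $d_k\ge1$ with $\ini{T^{t_k}T_{E_{t_k}}^{\,d_k}z}\le2^{-k}$. Define
\[
w_t=T_{E_t}^{\,t_{k+1}-t}z\quad(t\text{ in block }k),
\qquad
r_t=\sum_{k:\,t_k\ge t}T^{t_k-t}w_{t_k}.
\]
Then (P2) and (P3) hold with equality, and $\ini{r_0}\le2$.
\end{proof}

\begin{corollary}\label{cor:ltl-upper}
Let $\varphi$ be an LTL formula with $n$ temporal subformulas, and let $\lambda\in[0,1]$. A Markov chain satisfies $\PP[\varphi]\ge\lambda$ if and only if it has a prophecy supermartingale for the tableau of $\varphi$. Besides its schedule, this certificate consists of at most $6\cdot2^n$ functions on $S\times\mathbb N$. \qed
\end{corollary}

Upper bounds on $\PP[\varphi]$ are obtained from $\neg\varphi$. Theorem~\ref{thm:prophecy} also covers every $\omega$-regular language, since each has a co-deterministic separated automaton~\cite{CM03}.

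\begin{remark}
The step counter is needed only to certify acceptance. When $z$ does not depend on $t$, \eqref{eq:doob} is a time-homogeneous chain on $\{z>0\}$. For the $z$ of the completeness proof, it avoids $\Delta_i$ for $d$ steps with probability $T^d_{\Delta\setminus\Delta_i}z/z$, which tends to $0$ from every state. Thus $\PP[L(\mathcal A)]\ge\lambda$ if and only if some time-independent $z$ satisfies (P1) and $\ini z\ge\lambda$, and its chain almost surely uses each $\Delta_i$ infinitely often. Any complete rule for recurrence, such as the distribution-valued rule of~\cite{KU26}, can certify the last condition.
\end{remark}

\subsection{Counting Supermartingales}

The function $z$ above is an exact probability. For almost-sure properties, upper estimates are enough. Let $\mathcal A$ now be a B\"uchi automaton for the \emph{violations}. Write $T_+=T_{\Delta_1}$ and $T_-=T_{\Delta\setminus\Delta_1}$.

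\begin{definition}
A \emph{counting supermartingale} consists of a schedule and measurable functions $r_t,v_t,u_t\colon S\times Q\to[0,\infty]$ with $\ini{r_0}<\infty$ such that
\begin{align*}
r_t&\ge T_+v_{t+1}+T_-r_{t+1} &&&&\text{for all }t,\\
v_t&\ge Tv_{t+1}, & u_t&\ge Tu_{t+1} &&\text{if $t$ is not a deadline},\\
v_t&\ge r_t+Tu_{t+1}, & u_t&\ge1 &&\text{if $t$ is a deadline}.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:counting}
For any B\"uchi automaton $\mathcal A$, a counting supermartingale implies $\PP[L(\mathcal A)]=0$. If $\mathcal A$ is narrow, the converse holds.
\end{theorem}
\begin{proof}
Fix a schedule. Let $N_k$ be the number of partial runs on $a_0\cdots a_{t_{k+2}-1}$ that use $\Delta_1$ in block $k$. We first show that a certificate with this schedule exists exactly when $\sum_k\EE[N_k]<\infty$.

Unfolding the conditions on $u$ and $v$ gives $v_{t_{k+1}}\ge r_{t_{k+1}}+T^{d_{k+1}}1$. Now unfold the condition on $r$ through block $k$, and use the identity $T^d=T_-^d+\sum_{j<d}T_-^jT_+T^{d-1-j}$. This gives
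\[
r_{t_k}\ge T^{d_k}r_{t_{k+1}}+B_k,
\qquad\text{where}\quad
B_k=\sum_{j<d_k}T_-^{\,j}\,T_+\,T^{\,d_k-1-j+d_{k+1}}1 .
\]
By \eqref{eq:count}, $\ini{T^{t_k}B_k}=\EE[N_k]$. Hence $\ini{r_0}\ge\sum_k\EE[N_k]$. Equality is attained by setting $r_{t_k}=\sum_{l\ge k}T^{t_l-t_k}B_l$ and reading all conditions as equations.

\emph{Soundness.} If the sum is finite, then almost surely $N_k=0$ for all large $k$. On a trace with an accepting run, $N_k\ge1$ for infinitely many $k$.

\emph{Completeness.} By narrowness, a word has at most $|Q|$ partial runs of each length, and hence at most $|Q|$ infinite runs from $I$. Almost surely none of them is accepting. So the least time $\beta$ from which none of them uses $\Delta_1$ is almost surely finite. By K\"onig's lemma, for each $m$ there is a least $\gamma_m\ge m$ such that every partial run of length $m$ that extends to length $\gamma_m$ extends to an infinite run. Both $\beta$ and $\gamma_m$ are Borel functions of the trace.

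Choose $t_1<t_2<\cdots$ recursively so that $\PP[\beta>t_k]\le2^{-k}$ and $\PP[\gamma_{t_{k-1}}>t_k]\le2^{-k}$. If $\beta\le t_k$ and $\gamma_{t_{k+1}}\le t_{k+2}$, then $N_k=0$. Since always $N_k\le|Q|$, we get $\EE[N_k]\le2^{1-k}|Q|$.
\end{proof}

An unambiguous automaton for the violations thus gives a complete rule whose dimension is linear in its number of states.

\section{Local Proof Rules}\label{sec:rules}

To prove lower bounds, we must say what a proof rule is. We give a liberal definition, and then the lemma on which all our lower bounds rest.

\subsection{Rules and Their Dimension}

Fix an o-minimal expansion of the real field. \emph{Definable} means definable in it with parameters. The reader may take this to mean semialgebraic; one may also allow $\exp$ and $\log$. Identify $\ER=[-\infty,\infty]$ with $[-1,1]$ by $x\mapsto x/(1+|x|)$.

\begin{definition}\label{def:rule}
A \emph{local rule of dimension $k$} consists of the following data.
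\begin{enumerate}
\item A finite set of colours, and an \emph{arbitrary} predicate $\Psi$ on graphs of MDPs with coloured edges.
\item A definable \emph{local condition} for each finite list of actions whose edges carry letters and colours. It relates a value in $\ER^k$ for the source, the probabilities of the edges, and a value in $\ER^k$ for the target of each edge.
\item A definable \emph{initial condition} on $\ER^k$.
\end{enumerate}
A \emph{certificate} for an MDP with state set $S$ is an edge colouring that satisfies $\Psi$, together with a map $r\colon S\to\ER^k$ that satisfies the local condition at each state and the initial condition at the initial state. The rule is \emph{sound} for a statement on a class of systems if the statement holds whenever a certificate exists. It is \emph{complete} if the converse holds.
\end{definition}

The functions are unrestricted, and the local conditions need not be linear, monotone or efficiently checkable. Reasoning that does not involve the numerical probabilities can be placed in $\Psi$ at no cost. This includes invariants, and ordinal-valued ranking functions that are compared along edges.

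\begin{example}
Streett supermartingales~\cite{AGR24} are local rules. So are the generalised, lexicographic and progress-measure supermartingales of~\cite{KU26}. With $m$ components over a deterministic automaton with state set $Q$, the dimension is $m|Q|$. A global real constant counts as one more component that does not change along edges.

On layered chains, the rules of Section~\ref{sec:upper} are local rules of dimension $3|Q|$. The vector at a state of depth $t$ lists the values at time $t$. The colours record the watched set and whether $t$ and $t+1$ are deadlines, and $\Psi$ says that they come from a schedule. At pairs $(s,t)$ where $t$ is not the depth of $s$, set $z=0$ and all other functions to $\infty$.
\end{example}

Definition~\ref{def:rule} excludes distribution-valued certificates. It also excludes rules that quantify over auxiliary functions or families of bounds indexed by reals, as in~\cite{MMKK18,MS25}. Some such restriction is necessary, because unrestricted global data can store any number of functions.

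\subsection{The Splicing Lemma}

A \emph{gadget} is a finite set of states, with their outgoing edges, and a distinguished \emph{entry}. The targets outside the set are its \emph{exits}. The entry and the exits are its \emph{ports}. In a \emph{copy} of a gadget inside a system, only the entry may be initial or receive edges from outside the copy. Let $\Sph$ be the unit sphere of $\RR^N$. A \emph{family} $H(x)$, $x\in\Sph$, consists of gadgets with the same graph and with probabilities that are affine in $x$.

\begin{lemma}[splicing]\label{lem:splice}
Consider a local rule of dimension $k$ and a family $H$ with $j$ ports, where $jk<N-1$. There are $x\in\Sph$ and $\delta>0$ with the following property. Suppose that a system has a certificate and contains any number of disjoint copies of $H(x)$. Then each copy can be replaced by some $H(x')$ with $|x'-x|\ge\delta$, so that the new system has a certificate. This certificate differs from the old one only in its values on the copies.

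If there is just one copy, and its entry is the initial state and has no incoming edge, then the entry need not be counted among the $j$ ports.
\end{lemma}
\begin{proof}
Let $\kappa$ be one of the finitely many colourings of the edges of the gadget. Let $R_\kappa\subseteq\Sph\times\ER^{jk}$ be the set of pairs $(x,v)$ for which the port values $v$ extend to values that satisfy the local conditions at all states of $H(x)$. In the situation of the last sentence of the lemma, the value at the entry is part of the extension, and the initial condition is required as well. The set $R_\kappa$ is definable.

We use three facts about o-minimal structures~\cite[Chapters 4 and 6]{vdD98}. Definable relations have definable choice functions; definable maps do not increase dimension; and taking the closure preserves dimension.

Choose a definable map $f_\kappa$ such that $(f_\kappa(v),v)\in R_\kappa$ for each $v$ in the projection of $R_\kappa$. Let $Z\subseteq\Sph$ be the closure of the union of the images of these maps. Then $\dim Z\le jk<\dim\Sph$. Pick $x\in\Sph\setminus Z$, and pick $\delta>0$ no larger than its distance from $Z$.

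In a certified system, each copy of $H(x)$ has a colouring $\kappa$ and port values $v$ with $(x,v)\in R_\kappa$. Replace it by $H(f_\kappa(v))$, and use the extension of $v$ that $R_\kappa$ provides. The graph, the colouring and all port values are unchanged. Hence $\Psi$, the initial condition and the local conditions outside the copies still hold.
\end{proof}

\section{A Myhill--Nerode Theorem for Certificates}\label{sec:rank}

We now find the optimal dimension for thresholds, property by property. The \emph{residuals} of $L\subseteq\Sigma^\omega$ are the sets $u^{-1}L=\{v\mid uv\in L\}$ for $u\in\Sigma^*$. The \emph{index} $\ind L$ is their number. The \emph{Hankel rank} $\rk L$ is the dimension of the real span of their indicator functions. We have $\rk L\le\ind L\le2^{\rk L}$, so one is finite exactly when the other is.

\subsection{Senders and Receivers}

Let $M$ be a finite $0/1$ matrix whose rows $u$ and columns $v$ are indexed by nonempty words. Row words are finite, and column words may be infinite. Write $\rk M$ for its real rank and $\ind M$ for its number of distinct rows.

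A \emph{sender} picks a row word $u$ with probability $p_u$ and emits it along a private path. All these paths end at a single exit. A \emph{receiver} offers actions $j$, picks a column word $v$ with probability $q^j_v$, and emits it. A \emph{round} is a sender followed by a receiver, and it \emph{succeeds} if $M_{uv}=1$. The scheduler sees $u$ before it acts. The maximal probability of success is therefore
\[
\mathrm{val}(p,q)=\sum_up_u\max_j\sum_vM_{uv}\,q^j_v .
\]

\begin{lemma}\label{lem:round}
Let $d$ be $\rk M$ or $\ind M$, and suppose that $N=d-4\ge2$. There are senders $p(x)$ and receivers $q(y)$, affine in $x,y\in\Sph$ and with fixed supports, and constants $\theta\in(0,1)$ and $\eta>0$, such that
\[
\mathrm{val}(p(x),q(y))=\theta+\eta\,|x-y|^2 .
\]
For $d=\rk M$, the receiver has just one action.
\end{lemma}
\begin{proof}
In both cases we obtain the value $\theta_0-2\eta\,x\cdot y$ for some $\eta>0$. This has the required form, with $\theta=\theta_0-2\eta$. Let $p^0$ and $q^0$ denote uniform distributions.

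\emph{Case $d=\rk M$.} Consider the subspaces
\[
V=\Bigl\{\xi\ \Big|\ \sum_u\xi_u=0,\ \xi^{\top}Mq^0=0\Bigr\},
\qquad
W=\Bigl\{\zeta\ \Big|\ \sum_v\zeta_v=0,\ (p^0)^{\top}M\zeta=0\Bigr\}.
\]
Each has codimension at most $2$, so the form $\xi^\top M\zeta$ has rank at least $N$ on $V\times W$. Hence there are linear maps $\xi\colon\RR^N\to V$ and $\zeta\colon\RR^N\to W$ with $\xi(x)^\top M\zeta(y)=x\cdot y$. For small $\varepsilon>0$, the vectors $p(x)=p^0-\varepsilon\xi(x)$ and $q(y)=q^0+\varepsilon\zeta(y)$ are distributions with full support. Their value is $(p^0)^\top Mq^0-\varepsilon^2x\cdot y$.

\emph{Case $d=\ind M$.} Keep $d-2$ distinct non-constant rows $M_u$ and discard the others. The receiver has one action per kept row. Let $m_u$ be $M_u$ with its mean subtracted from each entry, and put $e_u=m_u/|m_u|$. The unit vectors $e_u$ are distinct, because $e_u$ is positive exactly where $M_u$ is $1$. So for $j\ne u$,
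\[
M_u\cdot e_j=m_u\cdot e_j<|m_u|=M_u\cdot e_u .
\]
For a vector $c\in\RR^{d-2}$ with $|c|\le1$, put
\[
q^j=q^0+\varepsilon\bigl(1+\gamma c_j/|m_j|\bigr)e_j .
\]
For small $\varepsilon,\gamma>0$, chosen independently of $c$, these are distributions with full support, and $M_u\cdot q^j$ is largest at $j=u$. The maximum is $b_u+\varepsilon\gamma c_u$, where $b_u=M_u\cdot q^0+\varepsilon|m_u|$.

Let $\xi$ be a linear isometry of $\RR^N$ into the subspace of $\RR^{d-2}$ orthogonal to $b$ and to the all-ones vector. Take $c=\xi(y)$ and $p(x)=p^0-\varepsilon'\xi(x)$ for a small $\varepsilon'>0$. The value is $p^0\cdot b-\varepsilon\varepsilon'\gamma\,x\cdot y$.

In both cases $\theta>0$, because the distributions have full support and some kept entry of $M$ is $1$. Taking $y=-x$ gives $\theta+4\eta\le1$.
\end{proof}

\subsection{Rank and Index}

Rules for thresholds usually combine a numerical certificate with an almost-sure obligation that is proved separately~\cite{AGR25,HMSZ25,AGIR26}. To measure the first part alone, we allow the second for free.

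\begin{definition}
An \emph{almost-sure premise} is a Borel set $\Omega$ of sequences $(a_t,v_t)_t\in(\Sigma\times\ER^k)^\omega$ that is invariant under changing finitely many of the $v_t$. In a local rule with premise $\Omega$, a certificate must also satisfy $(a_t,r(s_t))_t\in\Omega$ almost surely under every scheduler.
\end{definition}

Let $k_{\mathrm{MC}}(L)$ be the least $k$ such that, for each $\lambda\in(0,1)$, some $k$-dimensional local rule with a premise is sound and complete for $\PP[L]\ge\lambda$ on all discrete chains. It is $\infty$ if there is no such $k$. Define $k_{\mathrm{MDP}}(L)$ in the same way for MDPs.

\begin{theorem}\label{thm:rank}
For every Borel set $L\subseteq\Sigma^\omega$,
\[
\rk L-7\le k_{\mathrm{MC}}(L)\le\rk L,
\qquad
\ind L-7\le k_{\mathrm{MDP}}(L)\le\ind L .
\]
If $L$ is a safety property, that is, a closed set, then the upper bounds hold without a premise.
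\end{theorem}
\begin{proof}
\emph{Upper bounds.} Assume that $L$ has finitely many residuals. A certificate assigns a number $z(s,K)\in[0,1]$ to each state $s$ and residual $K$. We require $z(s_0,L)\ge\lambda$, and $z(s,\emptyset)=0$ if $\emptyset$ is a residual. For each action at $s$, whose edges $e$ have letters $a_e$, targets $s_e$ and probabilities $p_e$, we require
\begin{equation}\label{eq:sub}
z(s,K)\le\sum_ep_e\,z(s_e,a_e^{-1}K).
\end{equation}
Put $K_t=(a_0\cdots a_{t-1})^{-1}L$ and $Z_t=z(s_t,K_t)$. The premise is that the trace lies in $L$ or $Z_t\to0$. If $L$ is closed, this holds automatically, because $K_t$ is eventually empty on traces outside $L$.

Under any scheduler, $Z_t$ is a bounded submartingale. Its limit is at most $1_L$ by the premise, so $\lambda\le\EE[\lim Z_t]\le\PP[L]$. This proves soundness.

For completeness, let $z(s,K)$ be the infimum of $\PP_s[K]$ over all schedulers. To obtain \eqref{eq:sub}, play the given action and then use nearly optimal schedulers after each edge. Under any scheduler, $Z_t$ is at most the conditional probability of $L$ given the first $t$ steps. By L\'evy's zero--one law, this tends to $1_L$ almost surely. So the premise holds.

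This rule has dimension $\ind L$. On a chain, $z(s,K)=\PP_s[K]$ satisfies every linear relation that holds among the indicators $1_K$. We may therefore store the values only for a basis and define the others by these relations. That gives dimension $\rk L$.

\emph{Lower bounds.} Suppose that $k<\rk L-7$. Consider the matrix with rows indexed by nonempty finite words $u$, columns indexed by infinite words $v$, and entry $1$ exactly when $uv\notin L$. Omitting the empty word and complementing each reduce the rank by at most one. So some finite submatrix $M$ has rank $d\ge k+6$.

Apply Lemma~\ref{lem:round} and put $\lambda=1-\theta$. Suppose that a $k$-dimensional rule with a premise is sound and complete for this threshold. The senders form a family with one exit, and $k<d-5=N-1$. Let $x$ and $\delta$ be given by the last part of Lemma~\ref{lem:splice}.

The system consisting of sender $p(x)$ followed by receiver $q(x)$ has $\PP[L]=\lambda$, so it has a certificate. Splicing gives a certificate for sender $p(x')$ followed by receiver $q(x)$, where $x'\ne x$. The premise still holds. Indeed, the values have changed at only finitely many steps of each path, and under each scheduler the old and new path measures have the same null sets. But the new system violates $L$ with probability $\theta+\eta|x'-x|^2>\theta$. This contradicts soundness.

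For MDPs, choose $M$ with $\ind M\ge k+6$ and use the other case of Lemma~\ref{lem:round}.
\end{proof}

A closed language is $\omega$-regular exactly when it has finitely many residuals. We obtain a characterisation of regularity by certificates.

\begin{corollary}
A safety property $L$ is $\omega$-regular if and only if, for some finite $k$, every threshold for $L$ has a sound and complete $k$-dimensional local rule on discrete chains. The same holds for MDPs. \qed
\end{corollary}

\begin{example}
The property ``acknowledgements never outnumber requests'' has no such rule. The rule would have to be applied to the product with an infinite-state monitor.
\end{example}

\section{Lower Bounds for Almost-Sure Properties}\label{sec:as}

Theorem~\ref{thm:rank} exploits exact thresholds. We now show that the same quantities obstruct almost-sure verification, even when a step counter is allowed. The rules in this section have no premise.

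\subsection{Amplification}

Let $M$ be a finite $0/1$ matrix. Suppose that its row words have a common length, and that its column words have a common finite length. Fix a letter $\#$. A \emph{trial} of length $m\ge1$ is a word $\#\,u_1v_1\cdots u_mv_m$, with rows $u_i$ and columns $v_i$. It is \emph{won} if $M_{u_iv_i}=1$ for all $i$. A Borel language $L$ \emph{amplifies} $M$ if the concatenation of an infinite sequence of trials is in $L$ exactly when only finitely many of them are won.

\begin{theorem}\label{thm:amplify}
Let $L$ amplify $M$. A local rule that is sound and complete for $\PP[L]=1$ on layered chains has dimension at least $(\rk M-5)/2$. On layered MDPs, it has dimension at least $(\ind M-5)/2$.
\end{theorem}
\begin{proof}
Let $d$ be $\rk M$ or $\ind M$, respectively, and suppose that the dimension satisfies $2k<d-5$. Apply Lemma~\ref{lem:round}. The senders form a family with two ports, and $2k<N-1$. Let $x$ and $\delta$ be given by Lemma~\ref{lem:splice}.

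Build a system that performs, for $m=1,2,\dots$ in turn,
\[
n_m=\lceil\theta^{-m}/m^2\rceil
\]
trials of length $m$. Each trial is an edge labelled $\#$ followed by $m$ rounds. Each round consists of fresh copies of the sender $p(x)$ and the receiver $q(x)$, and all paths of the receiver meet at the start of whatever comes next. The system is layered.

Under any scheduler, and given any history, the next round succeeds with probability at most $\theta$. The expected number of won trials is therefore at most
\[
\sum_mn_m\theta^m\le\sum_m(m^{-2}+\theta^m)<\infty .
\]
Thus $\PP[L]=1$, and the system has a certificate.

Splice all the senders. In the resulting certified system, every round has value at least $\theta'=\theta+\eta\delta^2>\theta$. Let the scheduler choose, in each round, a best action for the row just emitted. The trials are then independent, and a trial of length $m$ is won with probability at least $(\theta')^m$. The series $\sum_mn_m(\theta')^m$ diverges. By the second Borel--Cantelli lemma, almost surely infinitely many trials are won. So $\PP[L]=0$ under this scheduler, which contradicts soundness.
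\end{proof}

The proof uses completeness only for systems in which the expected number of won trials is bounded. The obstruction therefore has nothing to do with null recurrence.

\subsection{LTL}

Take propositions $a_1,\dots,a_n,b,\#$, and define
\begin{align*}
\mathit{same}&=\bigwedge_{i=1}^n\Bigl(a_i\leftrightarrow\bigl(\neg b\U(b\wedge a_i)\bigr)\Bigr),
&
\mathit{ok}&=\X\Bigl(\#\vee\bigl(\neg b\U(\neg b\wedge\mathit{same})\bigr)\Bigr),\\
\mathit{won}&=\#\wedge\mathit{ok}\wedge\X\bigl((b\to\mathit{ok})\U\#\bigr),
&
\varphi_n&=\mathsf{F}\mathsf{G}\,\neg\mathit{won}.
\end{align*}
The formula $\varphi_n$ has size $O(n)$ and $n+6$ distinct temporal subformulas.

\begin{corollary}\label{cor:ltl-lower}
The least dimension of a sound and complete local rule for $\PP[\varphi_n]=1$ on layered chains lies between $(2^n-5)/2$ and $384\cdot2^n$. On layered MDPs, every such rule has dimension at least $(2^{2^n}-6)/2$.
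\end{corollary}
\begin{proof}
The upper bound is Corollary~\ref{cor:ltl-upper}. For the lower bounds, let $\Gamma$ be the set of subsets of $\{a_1,\dots,a_n\}$. For each nonempty $Y\subseteq\Gamma$, take one row word of length $2^n$ whose set of letters is $Y$. For each $\beta\in\Gamma$, take the one-letter column word $\beta\cup\{b\}$. Let the entry be $1$ exactly when $\beta\in Y$. This matrix has $2^{2^n}-1$ distinct rows. Its rank is $2^n$, since the singletons $Y$ give an identity submatrix.

Consider a sequence of trials, each beginning with the letter $\{\#\}$. Inside a row word, $\mathit{same}$ says that the current letter equals the next $\beta$. At the position just before a round, $\mathit{ok}$ therefore says that the round succeeds. At the last position of a trial, $\mathit{ok}$ is true. So $\mathit{won}$ holds exactly at the first positions of won trials. Hence $\varphi_n$ amplifies the matrix, and Theorem~\ref{thm:amplify} applies.
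\end{proof}

On these sequences of trials, a deterministic monitor needs only the set of letters seen in the current round and a flag. That is $O(2^{2^n})$ states. On the product with the hard MDP, the maximal expected number of trials still to be won is a Streett supermartingale. So determinisation certifies these instances with a dimension that is within a constant factor of the lower bound.

\begin{remark}
Narrowness cannot be dropped from Theorem~\ref{thm:counting}, whatever rule is used in its place. Let the rows and the columns be two disjoint sets of letters, each naming the nonempty subsets of $\{1,\dots,n\}$. Let a round succeed if the two subsets intersect. The disjointness matrix of all subsets is a Kronecker power of an invertible $2\times2$ matrix, so our matrix has rank $2^n-1$. A B\"uchi automaton with $n+2$ states recognises, among sequences of trials, those with infinitely many won trials. It guesses which trials to watch and a common element in each of their rounds. By Theorem~\ref{thm:amplify}, certifying that this automaton almost surely rejects needs dimension at least $2^{n-1}-3$.
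\end{remark}

\subsection{Oblivious Schedulers}

Randomised algorithms are often correct only against an adversary that cannot see their coins. Consider MDPs in which each state has the two actions $0$ and $1$. An \emph{oblivious scheduler} is a word in $\{0,1\}^\omega$, whose $t$-th letter is the action played at time $t$. A run \emph{terminates} if it emits a designated letter.

\begin{theorem}\label{thm:oblivious}
No local rule, of any finite dimension, is sound and complete for almost-sure termination under all oblivious schedulers. This holds even on layered MDPs in which each action has at most two edges.
\end{theorem}
\begin{proof}
Suppose that such a rule has dimension $k$. Choose $h$ so that $N=2^h-1$ satisfies $3k<N-1$. Let $\xi$ be a linear isometry from $\RR^N$ onto the vectors in $\RR^{\{0,1\}^h}$ whose entries sum to zero.

We use a new kind of round, which lasts $h+2$ steps. A fair coin first chooses between a left and a right binary tree of depth $h$. The next $h$ actions select a leaf $i\in\{0,1\}^h$ of that tree. The last step leads to a success state or a failure state. The probability of success is $\frac12+\frac14\xi(x)_i$ in the left tree and $\frac12-\frac14\xi(x)_i$ in the right tree. Outside the interior of the trees, the two actions have the same effect. The left trees form a family with three ports. Let $x$ and $\delta$ be given by Lemma~\ref{lem:splice}.

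For $m=1,2,\dots$, the system performs $2^m$ trials of $m$ rounds each. If all rounds of a trial succeed, it terminates, and then continues along a path with one state per time step. After a failure, it idles until the next trial is due. The system is thus layered, and different rounds occupy disjoint fixed time intervals.

An oblivious scheduler selects the same leaf in both trees, so each round succeeds with probability exactly $\frac12$. The probability of never terminating is $\prod_m(1-2^{-m})^{2^m}=0$. Hence there is a certificate.

Splice all the left trees. In each round, the vector $\xi(x'-x)$ has sum zero and norm at least $\delta$. Its negative entries therefore sum to at most $-\delta/2$, and some entry $i$ is at most $-\delta/2^{h+1}$. Selecting this leaf makes the round succeed with probability at most $\frac12-c$, where $c=\delta/2^{h+4}$. A single oblivious scheduler can make these selections for all rounds. Under it, the probability of never terminating is at least
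\[
\prod_m\bigl(1-(\tfrac12-c)^m\bigr)^{2^m}.
\]
This is positive, because $\sum_m(1-2c)^m<\infty$. The spliced system has a certificate, which contradicts soundness.
\end{proof}

\section{Related Work}

\paragraph{Supermartingales for $\omega$-regular properties.}
The closest works are the hierarchy of Kura and Unno~\cite{KU26} and the completeness theorem of Abate et al.~\cite{AGIR26}. The reduction in~\cite{AGIR26} holds on general state spaces and can be instantiated with any complete termination rule, such as those of~\cite{MMKK18,MS25} or the general-state rule of~\cite{LMSS26}. It starts from a deterministic Streett automaton and approximates thresholds. Theorem~\ref{thm:prophecy} certifies thresholds exactly and uses exponentially fewer functions, at the price of a step counter. Takisaka, Qing and Zhang~\cite{TQZ26} relax the non-negativity of Streett-type certificates, and~\cite{ACGMR26} derives certificates from value functions. The upper bound in Theorem~\ref{thm:rank} is a standard value-function argument; the matching lower bound is the new part. We know of no earlier dimension bounds that apply to all local rules for these problems.

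\paragraph{Avoiding determinisation for finite chains.}
Courcoubetis and Yannakakis~\cite{CY95} showed that qualitative LTL model checking is PSPACE-complete for finite chains and 2EXPTIME-complete for finite MDPs. Their algorithm for chains conditions on the future truth values of subformulas. Separated and unambiguous automata were later used for the same purpose~\cite{CSS03,BKKMW23}, and unambiguous automata have been used for witnesses of finite chains~\cite{BCDJK25}. The weighted product $T$ and the conditioning in~\eqref{eq:doob}, which is a Doob transform, come from this line of work. Those methods decide acceptance by analysing finitely many strongly connected components. Our deadline arguments replace that analysis on infinite state spaces. Corollary~\ref{cor:ltl-lower} is an unconditional counterpart, for certificates, of the gap in~\cite{CY95}. Kori and Watanabe~\cite{KW25} rule out coalgebraic product chains for nondeterministic finite automata, and give a product that counts accepting runs on finite words.

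\paragraph{Lower bounds by dimension.}
Counting the real numbers that must cross an interface goes back to the theory of message spaces~\cite{MR74} and to Abelson's rank bound for smooth communication protocols~\cite{Abe80}. Cutting and pasting certified instances is a standard method for locally checkable proofs on graphs~\cite{GS16}. Lemma~\ref{lem:splice} combines the two ideas. It makes no regularity assumption on the certificate, and its distance $\delta$ is uniform over all certificates, which is what amplification needs. The Hankel rank is classically the size of a minimal weighted automaton~\cite{CP71}. Theorem~\ref{thm:rank} thus matches Markov chains with weighted automata, and MDPs with deterministic ones.

\section{Conclusions and Future Work}

We determined the worst-case dimension of complete certificates for LTL on Markov chains up to a constant factor. We also determined, up to an additive constant and for every property, the dimension needed to reduce thresholds to almost-sure obligations. Finite-dimensional local rules reach their limit at non-regular safety properties and at oblivious schedulers.

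Several questions remain. Our LTL certificates use a step counter and depend on the initial distribution; it would be useful to remove both features without increasing the dimension. Completeness refers to arbitrary measurable functions, and we have not studied synthesis within polynomial templates. For almost-sure LTL on MDPs, we proved only a lower bound. Finally, we have no formula for the optimal dimension of the almost-sure part of an individual property.

\end{document}
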